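\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\M}{\operatorname{\mathbb M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kg}{K_0^{\operatorname{gr}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the classification of graded ultramatricial $*$-algebras]{A Short Proof of the K-theory Classification of Graded Ultramatricial Algebras with Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
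Hazrat and Va\v s proved that the graded Grothendieck group classifies graded ultramatricial $*$-algebras over a graded $*$-field $A$, provided that $A$ has enough unitaries and $A_0$ is 2-proper and $*$-pythagorean. We give a short, self-contained proof of this theorem and of the accompanying existence and uniqueness theorems for graded $*$-homomorphisms. Existence comes from matching two orthonormal bases, uniqueness from the Gram--Schmidt process, and classification from a single extension property.

The uniqueness theorem was originally stated without the assumption of enough unitaries. We show that it is false in that form, and we determine exactly the graded $*$-fields over which it holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an algebra graded by an abelian group $\Gamma$. Its graded Grothendieck group $\Kg(R)$ is a $\Z[\Gamma]$-module with two distinguished subsets, the positive cone and the generating interval. A module homomorphism that preserves both is called \emph{contractive}. A \emph{contractive isomorphism} is one whose inverse is contractive as well. We say that $\Kg$ \emph{completely classifies} a class of graded $*$-algebras if two members of the class are graded $*$-isomorphic exactly when there is a contractive isomorphism between their groups.

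Results of this kind go back to the work of Bratteli \cite{Bratteli} and Elliott \cite{Elliott} on limits of finite-dimensional algebras. Ultramatricial algebras over a field are treated in \cite[Chapter 15]{Goodearl} and \cite{GH}. Ara \cite[Proposition 3.3]{Ara} allowed an involution on the field. Hazrat \cite[Chapter 5]{Hazrat} allowed a grading, and Va\v s \cite[Appendix A]{Vas} extended his result to nonabelian groups. Hazrat and Va\v s \cite{HV} combined a grading with an involution and applied the outcome to a class of Leavitt path algebras. (According to the recent preprint \cite{BD}, $\Kg$ does not classify Leavitt path algebras in general.)

The theorem of Hazrat and Va\v s involves three conditions on a graded $*$-field $A$. It has \emph{enough unitaries} if each nonzero component $A_\gamma$ contains an element $a$ with $a^*a=1$. The field $A_0$ is \emph{2-proper} if $a^*a+b^*b\neq0$ for all $(a,b)\neq(0,0)$ in $A_0^2$. It is \emph{$*$-pythagorean} if every such sum equals $c^*c$ for some $c\in A_0$. In what follows, all $*$-homomorphisms are graded and $A$-linear, but they need not be unital.

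\begin{theorem}\label{main}
Let $\Gamma$ be an abelian group and $A$ a $\Gamma$-graded $*$-field with enough unitaries. In {\rm(2)} and {\rm(3)}, assume also that $A_0$ is 2-proper and $*$-pythagorean.
\begin{enumerate}[\upshape(1)]
\item For graded matricial $*$-algebras $R$ and $S$ over $A$, every contractive $\Z[\Gamma]$-module homomorphism $f:\Kg(R)\to\Kg(S)$ is induced by a $*$-homomorphism $R\to S$, which is unital if $f([R])=[S]$.
\item Two $*$-homomorphisms $\phi,\psi:R\to S$ between such algebras induce the same map on $\Kg$ if and only if $\phi=u\psi(\cdot)u^*$ for a unitary $u\in S_0$.
\item For graded ultramatricial $*$-algebras $R$ and $S$ over $A$, unital or not, every contractive $\Z[\Gamma]$-module isomorphism $\Kg(R)\to\Kg(S)$ is induced by a $*$-isomorphism $R\to S$. Thus $\Kg$ completely classifies these algebras.
\end{enumerate}
\end{theorem}

Parts (1) and (3) are the first and third claims of \cite[Theorem 1.1]{HV}, with the same hypotheses. Part (2) differs from the second claim, which is stated there without assuming enough unitaries. \emph{That statement is false}, as Example \ref{counterexample} shows. In fact it fails over every graded $*$-field that lacks enough unitaries (Proposition \ref{unitaries_needed}), so (2) covers all the fields for which the original claim is true. The classification theorem of \cite{HV} and its applications are not affected.

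We know of no earlier proof of Theorem \ref{main} other than the one in \cite{HV}. Ours works with the Hermitian spaces on which the algebras act, and it compares with \cite{HV} as follows.
\begin{itemize}
\item For (1), the map $f$ is expanded in \cite{HV} into coefficients. These satisfy pre-dimension formulas, coset equations and dimension formulas, from which permutations of the shifts are built. We replace all of this by one equality of graded dimensions. The resulting $*$-homomorphism is still explicit.
\item For (2), the argument of \cite{HV} depends on theorems of Handelman and Ara about $*$-equivalence of projections, and on cancellation in unit-regular rings. We only need to normalize a vector.
\item For (3), four families of commuting diagrams are constructed in \cite{HV}. We prove one extension property and apply it in the two directions alternately.
\end{itemize}
The proof uses no result of \cite{HV}, and it does not assume the ungraded or the non-involutive theorem. The latter follows from it by omitting steps (Remark \ref{noninvolutive}).

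The tools are classical, and the simplification lies in how they are combined. Describing a homomorphism by multiplicities is standard for finite-dimensional $C^*$-algebras \cite{Bratteli}, \cite[Chapter III]{Davidson}. Kochetov and Yasumura \cite[Section 2]{KY} use graded multiplicities for unital embeddings of graded matrix algebras without involution. Restricting a form to the range of a matrix unit is the idea of Hermitian Morita theory \cite[Chapter I]{Knus}. Homogeneous orthogonal bases appear in \cite{RTW} and \cite[Theorem 5.2.3]{AB}. Our formula for the unitary in (2) is the usual one in terms of matrix units, as in \cite[Lemma 15.23]{Goodearl} and \cite[Theorem 4.4]{HV}. The back-and-forth method in (3) is due to Bratteli and Elliott.

Section \ref{prelim} contains the preliminaries, and Sections \ref{full}, \ref{faithful} and \ref{ultra} prove the three parts of Theorem \ref{main}. Section \ref{assumptions} is not needed for the proof. It contains the counterexample and addresses the question, raised after \cite[Theorem 5.5]{HV}, of whether the assumptions on $A$ can be weakened.

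\section{Graded rings with involution}\label{prelim}

In this section we realize graded matricial $*$-algebras as algebras of operators and compute their Grothendieck groups. Throughout, $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$ is a \emph{graded $*$-field}. This means that $A$ is a nonzero commutative graded ring whose nonzero homogeneous elements are invertible, with an involution such that $A_\gamma^*=A_{-\gamma}$. The support $\Gamma_A=\{\gamma\mid A_\gamma\ne0\}$ is a subgroup of $\Gamma$. Modules are right modules, and shifts are given by $M(\gamma)_\delta=M_{\gamma+\delta}$.

\subsection{Graded dimension}
Let $\Lambda=\Z[\Gamma/\Gamma_A]$, ordered coefficientwise, and write $t^\gamma\in\Lambda$ for the coset of $\gamma$. Let $M$ be a finitely generated graded $A$-module. A minimal set $\mathcal B$ of homogeneous generators is a basis, since a nontrivial homogeneous relation would make a generator redundant. Put
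\[\dim M=\sum_{b\in\mathcal B}t^{-\deg b}\in\Lambda.\]
The coefficient of $t^{-\gamma}$ is the dimension of $M_\gamma$ over $A_0$, so $\dim M$ does not depend on $\mathcal B$. It is additive on direct sums and multiplicative on tensor products over $A$, and $\dim M(\gamma)=t^\gamma\dim M$.

\begin{definition}
A \emph{standard space} is a graded $A$-module $W$ with a form which, in some finite homogeneous basis $b_1,\dots,b_d$, is given by
\[\Big\langle\sum_k b_kx_k,\sum_k b_ky_k\Big\rangle=\sum_k x_k^*y_k.\]
Such a basis is called \emph{orthonormal}. An \emph{isometry} is an $A$-linear bijection that preserves degrees and forms.
\end{definition}

Note that $\ip{W_\gamma}{W_\delta}\subseteq A_{\delta-\gamma}$. Orthogonal sums and tensor products of standard spaces are standard, with the obvious bases. Every element $\geq0$ of $\Lambda$ is the dimension of a standard space.

\begin{lemma}\label{matching}
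Finitely generated graded $A$-modules of equal dimension are graded isomorphic. If $A$ has enough unitaries, standard spaces of equal dimension are isometric.
\end{lemma}
\begin{proof}
Equality of dimensions gives a bijection $b\mapsto b'$ of homogeneous bases with $\deg b-\deg b'\in\Gamma_A$. Send $b$ to $b'a_b$, where $a_b$ is a nonzero scalar of degree $\deg b-\deg b'$. This is a graded isomorphism. It is an isometry if the bases are orthonormal and each $a_b$ is unitary.
\end{proof}

\subsection{Graded matricial $*$-algebras}
Let $V$ have an orthonormal basis of degrees $\gamma_1,\dots,\gamma_d$, and let $\End(V)$ be its algebra of $A$-linear operators, with the adjoint as involution. An operator has degree $\delta$ when its $(k,l)$ entry lies in $A_{\delta+\gamma_l-\gamma_k}$ for all $k,l$. So $\End(V)$ is the graded matrix algebra $\M_d(A)(\gamma_1,\dots,\gamma_d)$ with the $*$-transpose. Its unitaries of degree zero are the isometries of $V$.

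A \emph{graded matricial $*$-algebra} is therefore an algebra
\begin{equation}\label{R}
R=\End(V_1)\oplus\dots\oplus\End(V_n),\qquad n\geq0,
\end{equation}
with nonzero standard spaces $V_i$. Shifting $V_i$ does not change $\End(V_i)$, so we assume that its first basis vector $b_{i1}$ has degree zero. We write $e^i_{kl}$ for the matrix units and put $e_i=e^i_{11}$.

\subsection{The graded Grothendieck group}
For a unital graded ring $R$, the group $\Kg(R)$ is the group completion of the monoid of isomorphism classes of finitely generated graded projective modules. The classes $[P]$ form the positive cone, and $\Gamma$ acts by $\gamma[P]=[P(\gamma)]$. The generating interval is $\{x\mid 0\le x\le[R]\}$. We write $[p]=[pR]$ for an idempotent $p\in R_0$, and $\ol\phi$ for $\Kg(\phi)$. The map $\ol\phi$ is contractive and satisfies $\ol\phi[p]=[\phi(p)]$.

\begin{lemma}\label{K0}
For $R$ as in \eqref{R}, there is an isomorphism of ordered $\Z[\Gamma]$-modules $\Kg(R)\cong\Lambda^n$ that sends $[p]$ to $(\dim pV_1,\dots,\dim pV_n)$. In particular, $[e_1],\dots,[e_n]$ is a $\Lambda$-basis, and
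\[[1_R]=\sum_i(\dim V_i)[e_i].\]
\end{lemma}
\begin{proof}
It suffices to treat $R=\End(V)$. For $e=e_{11}$ we have $eRe=Ae$ and $\sum_ke_{k1}e\,e_{1k}=1$. Hence $P\mapsto Pe$ and $M\mapsto M\otimes_AeR$ are inverse equivalences between finitely generated graded projective $R$-modules and finitely generated graded $A$-modules, and they commute with shifts. By Lemma \ref{matching}, $[P]\mapsto\dim Pe$ identifies the monoid of isomorphism classes with the positive cone of $\Lambda$. Finally, evaluation at the first basis vector gives a graded isomorphism $pRe\cong pV$.
\end{proof}

We use Lemma \ref{K0} as an identification. Note that a $\Z[\Gamma]$-linear map between such groups is the same as a $\Lambda$-linear map.

\section{Fullness}\label{full}

We now prove part (1) of Theorem \ref{main}. The idea is to build a space on which $R$ acts with the multiplicities prescribed by $f$, and then to recognize that space by its dimension.

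\begin{theorem}\label{fullness}
Let $A$ have enough unitaries, let $R$ and $S$ be graded matricial $*$-algebras, and let $f:\Kg(R)\to\Kg(S)$ be a contractive $\Z[\Gamma]$-module homomorphism. Then $f=\ol\phi$ for a $*$-homomorphism $\phi:R\to S$, which is unital if $f[1_R]=[1_S]$.
\end{theorem}
\begin{proof}
Write $R$ as in \eqref{R}. The summands of $S$ can be treated separately, so let $S=\End(W)$. Then $\Kg(S)=\Lambda$ and $[1_S]=\dim W$. Since $f$ is contractive, there are standard spaces $U_1,\dots,U_n$ and $N$ with
\[\dim U_i=f[e_i],\qquad\dim N=\dim W-f[1_R].\]
The standard space $X=N\oplus\bigoplus_iV_i\otimes_AU_i$ has dimension
\[\dim N+\sum_i(\dim V_i)f[e_i]=\dim N+f[1_R]=\dim W.\]
So Lemma \ref{matching} gives an isometry $T:X\to W$. The formula
\[\phi(r_1,\dots,r_n)=T\Big(0_N\oplus\bigoplus_ir_i\otimes1_{U_i}\Big)T^{-1}\]
defines a $*$-homomorphism. The range of $\phi(e_i)$ is $T(b_{i1}\otimes U_i)$, and $\deg b_{i1}=0$. Hence $\ol\phi[e_i]=\dim U_i=f[e_i]$ for all $i$, that is, $\ol\phi=f$. If $f[1_R]=[1_S]$, then $N=0$ and $\phi$ is unital.
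\end{proof}

\section{Faithfulness}\label{faithful}

In this section and the next, \emph{$A$ has enough unitaries and $A_0$ is 2-proper and $*$-pythagorean}. The conditions on $A_0$ enter only through the following lemma. As usual, a projection is a selfadjoint idempotent.

\begin{lemma}\label{GS}
If $W$ is a standard space and $p\in\End(W)_0$ is a projection, then $pW$ is a standard space under the restricted form.
\end{lemma}
\begin{proof}
We use induction on the size of a homogeneous basis of $pW$. If $p\neq0$, take a nonzero homogeneous $w\in pW$. Its coordinates in an orthonormal basis of $W$ are homogeneous, so each nonzero coordinate is a unitary times a nonzero element $c_k\in A_0$. Applying the two conditions on $A_0$ repeatedly, we get
\[\ip ww=\sum_kc_k^*c_k=c^*c\qquad\text{with }0\neq c\in A_0.\]
After dividing $w$ by $c$, we have $\ip ww=1$. Then $q:x\mapsto w\ip wx$ is a projection of degree zero with $pq=qp=q$. So $pW$ is the orthogonal sum of $wA$ and $(p-q)W$, and the latter is standard by induction.
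\end{proof}

\begin{theorem}\label{faithfulness}
Let $\phi,\psi:R\to S$ be $*$-homomorphisms of graded matricial $*$-algebras. Then $\ol\phi=\ol\psi$ if and only if $\phi=u\psi(\cdot)u^*$ for a unitary $u\in S_0$.
\end{theorem}
\begin{proof}
Again write $R$ as in \eqref{R} and assume that $S=\End(W)$. For $\chi\in\{\phi,\psi\}$ put
\[U_i^\chi=\chi(e_i)W,\qquad N^\chi=(1-\chi(1_R))W.\]
These spaces are standard by Lemma \ref{GS}. Their dimensions are $\ol\chi[e_i]$ and $\dim W-\ol\chi[1_R]$. If $\phi=u\psi(\cdot)u^*$ with $u\in S_0$ unitary, then $uU_i^\psi=U_i^\phi$ for all $i$, and so $\ol\phi=\ol\psi$.

Conversely, let $\ol\phi=\ol\psi$. Lemma \ref{matching} gives isometries $\theta:N^\psi\to N^\phi$ and $\theta_i:U_i^\psi\to U_i^\phi$. The operator $\chi(e^i_{k1})$ maps $U_i^\chi$ bijectively onto $\chi(e^i_{kk})W$ and preserves the form, because its adjoint $\chi(e^i_{1k})$ provides the inverse. So we have orthogonal decompositions
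\[W=N^\chi\oplus\bigoplus_{i,k}\chi(e^i_{k1})U_i^\chi\qquad(\chi=\phi,\psi).\]
Define $u$ to be $\theta$ on $N^\psi$, and put
\[u\big(\psi(e^i_{k1})x\big)=\phi(e^i_{k1})\theta_i(x)\qquad\text{for }x\in U_i^\psi.\]
Since $\psi(e^i_{k1})$ and $\phi(e^i_{k1})$ have the same degree, $u$ maps each summand for $\psi$ isometrically onto the corresponding summand for $\phi$. Thus $u\in S_0$ is unitary.

The operators $u\psi(e^j_{ml})$ and $\phi(e^j_{ml})u$ both vanish on $N^\psi$. Both send $\psi(e^i_{k1})x$ to $\phi(e^i_{m1})\theta_i(x)$ if $(j,l)=(i,k)$, and to zero otherwise. They are therefore equal, and the matrix units span $R$ over $A$.
\end{proof}

\section{Graded ultramatricial $*$-algebras}\label{ultra}

We now combine Theorems \ref{fullness} and \ref{faithfulness} into an extension property, from which the classification follows.

A \emph{graded ultramatricial $*$-algebra} is the union $S$ of a chain $S^{(1)}\subseteq S^{(2)}\subseteq\cdots$ of graded matricial $*$-subalgebras, whose identities may differ. Direct limits with non-injective connecting maps give the same class. Indeed, a graded ideal of \eqref{R} is a sum of some of the summands, so homomorphic images of matricial algebras are matricial.

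\subsection{Non-unital algebras}
Let $S^u=S\oplus\Z$ be the unitization of $S$, with $\Z$ in degree zero. Then $\Kg(S)$ is defined as the kernel of $\Kg(S^u)\to\Kg(\Z)$, with the inherited order. Its generating interval consists of its elements $x$ with $0\le x\le[S^u]$. If $S$ is unital, then $S^u\cong S\times\Z$ and we recover the earlier definitions. Every $*$-homomorphism extends to the unitizations, and so it induces a contractive map.

\begin{lemma}\label{limit}
We have $\Kg(S)=\varinjlim\Kg(S^{(m)})$. The positive cone and the generating interval of $\Kg(S)$ are the unions of the images of those of the groups $\Kg(S^{(m)})$.
\end{lemma}
\begin{proof}
The ring $S^u$ is the union of the unital subrings $(S^{(m)})^u$. A finitely generated graded projective module is given by a homogeneous idempotent matrix, and a graded isomorphism of two such modules by a pair of matrices. These have finitely many entries, so the monoid of isomorphism classes for $S^u$ is the direct limit of the monoids for the subrings. Group completions and kernels commute with direct limits, which proves the first claim. An inequality $x\le y$ is an equation $y=x+[P]$, so it holds in the limit only if it holds at some stage. This proves the second.
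\end{proof}

\subsection{The classification}

\begin{proposition}\label{extension}
Let $B$ and $C$ be graded matricial $*$-algebras and $S$ a graded ultramatricial $*$-algebra. Let $\alpha:B\to C$ and $\beta:B\to S$ be $*$-homomorphisms, and let $g:\Kg(C)\to\Kg(S)$ be a contractive $\Z[\Gamma]$-module homomorphism with $g\ol\alpha=\ol\beta$. Then there is a $*$-homomorphism $\phi:C\to S$ with $\ol\phi=g$ and $\phi\alpha=\beta$.
\end{proposition}
\begin{proof}
Let $[e_i]$ be the $\Lambda$-basis of $\Kg(C)$ from Lemma \ref{K0}. For large $m$, the algebra $S^{(m)}$ contains $\beta(B)$, and each $g[e_i]$ lifts to a positive element of $\Kg(S^{(m)})$. These lifts define an order-preserving $\Lambda$-linear lift $h:\Kg(C)\to\Kg(S^{(m)})$ of $g$.

By Lemma \ref{limit}, after increasing $m$ we may assume that $h[1_C]\le[1_{S^{(m)}}]$ and that $h\ol\alpha=\ol\beta$ as maps into $\Kg(S^{(m)})$. The second condition only has to be checked on the finite basis of $\Kg(B)$.

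Now $h$ is contractive, so Theorem \ref{fullness} gives $\psi:C\to S^{(m)}$ with $\ol\psi=h$. Theorem \ref{faithfulness} gives a unitary $u\in S^{(m)}$ of degree zero with $\beta=u\,\psi\alpha(\cdot)\,u^*$. Take $\phi=u\psi(\cdot)u^*$. It induces the same map as $\psi$, again by Theorem \ref{faithfulness}.
\end{proof}

\begin{theorem}\label{classification}
Let $R$ and $S$ be graded ultramatricial $*$-algebras. Every contractive $\Z[\Gamma]$-module isomorphism $f:\Kg(R)\to\Kg(S)$ is induced by a $*$-isomorphism $R\to S$.
\end{theorem}
\begin{proof}
Below, $B$ and $C$ denote members of the chains of $R$ and $S$, with inclusions $\iota_B$ and $\iota_C$. Call a $*$-homomorphism $\phi:B\to S$ a \emph{partial lift} of $f$ if $\ol\phi=f\ol{\iota_B}$. Define partial lifts of $f^{-1}$ in the same way. Proposition \ref{extension}, with $\alpha$ and $\beta$ defined on the zero algebra, gives a partial lift $\phi_1$ of $f$ on $B_1=R^{(1)}$.

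Suppose that $\phi:B\to S$ is a partial lift of $f$ and that $C\supseteq\phi(B)$. Apply Proposition \ref{extension} with $\alpha=\phi$, $\beta=\iota_B$ and $g=f^{-1}\ol{\iota_C}$. We obtain a partial lift $\psi:C\to R$ of $f^{-1}$ with $\psi\phi=\iota_B$. The same holds with $R$ and $S$ exchanged. Alternating, we obtain partial lifts
\[B_1\xrightarrow{\ \phi_1\ }C_1\xrightarrow{\ \psi_1\ }B_2\xrightarrow{\ \phi_2\ }C_2\xrightarrow{\ \psi_2\ }\cdots\]
with $B_k\supseteq R^{(k)}$ and $C_k\supseteq S^{(k)}$, in which the composite of any two consecutive arrows is an inclusion.

On $B_k$ we have $\phi_{k+1}=\phi_{k+1}\psi_k\phi_k=\phi_k$. So the maps $\phi_k$ combine to a $*$-homomorphism $\phi:R\to S$. It is injective because each $\psi_k\phi_k$ is an inclusion, and surjective because each $\phi_{k+1}\psi_k$ is. Finally, $\ol\phi=f$ by Lemma \ref{limit}.
\end{proof}

Conversely, a $*$-isomorphism induces a contractive isomorphism. This completes the proof of Theorem \ref{main}. In \cite{HV}, the invariant also carries an action of $\Z/2\Z$ by duality. Maps induced by $*$-isomorphisms respect this action, and we assumed nothing about it for $f$, so the classification holds for that invariant too.

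\begin{remark}\label{noninvolutive}
If forms and involutions are ignored, the first sentence of Lemma \ref{matching} suffices and Lemma \ref{GS} is not needed. The same proofs then give Theorem \ref{main} for graded algebras over an arbitrary graded field, with conjugation by an invertible $u\in S_0$ in (2). This recovers the corresponding results of \cite[Chapter 5]{Hazrat}.
\end{remark}

\section{The assumptions on the field}\label{assumptions}

In this section $A$ is again an arbitrary graded $*$-field. We first show that each part of Theorem \ref{main} requires enough unitaries.

\begin{proposition}\label{unitaries_needed}
If some nonzero component $A_\gamma$ contains no unitary, then all three conclusions of Theorem \ref{main} fail over $A$.
\end{proposition}
\begin{proof}
Let $W$ have an orthonormal basis $b_1,b_2$ of degrees $0,\gamma$, and let $S=\End(W)$. Since $t^{-\gamma}=1$, the $*$-homomorphisms $a\mapsto ae_{11}$ and $a\mapsto ae_{22}$ from $A$ to $S$ agree on $\Kg$. A unitary $u\in S_0$ with $ue_{22}u^*=e_{11}$ would satisfy $ub_2=b_1a$ with $a\in A_\gamma$ and $a^*a=1$. So (2) fails.

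Now let $R=\M_2(A)(0,0)$. Both $\Kg(R)$ and $\Kg(S)$ equal $\Lambda$, with order-unit $2$. If (1) or (3) held, the identity of $\Lambda$ would be induced by a unital $*$-homomorphism $\phi:R\to S$. Then $\phi(e_{11})W$ has dimension $1$, so it has a generator $w$ of degree zero. The vectors $w$ and $w'=\phi(e_{21})w$ form an orthogonal basis of $W$ in degree zero, and $\ip ww=\ip{w'}{w'}=s$ with $s=s^*\in A_0$. Their coordinate matrix $M$ is invertible and satisfies $M^*M=s\cdot1$, so $s\ne0$. Its determinant $d$ lies in $A_{-\gamma}$, and $d^*d=s^2$. Hence $d^*s^{-1}\in A_\gamma$ is unitary, a contradiction.
\end{proof}

\begin{example}\label{counterexample}
Let $A=\mathbb R[x,x^{-1}]$ with $\deg x=1$ and the $\mathbb R$-linear involution $x^*=-x^{-1}$. Then $A_0=\mathbb R$ is 2-proper and $*$-pythagorean. But $(cx)^*(cx)=-c^2$ for $c\in\mathbb R$, so $A_1$ contains no unitary. By Proposition \ref{unitaries_needed}, the second claim of \cite[Theorem 1.1]{HV} fails for $R=A$ and $S=\M_2(A)(0,1)$.

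The proof of \cite[Theorem 4.4]{HV} treats $S_0$ as a matricial algebra over $A_0$ with the $*$-transpose. Here $S_0\cong\M_2(\mathbb R)$ as an algebra, but the involution is different: $v=e_{11}+xe_{12}\in S_0$ satisfies $vv^*=0$.
\end{example}

The 2-proper condition, on the other hand, can be relaxed. It implies condition (iii) below, since it forces $1+1\neq0$.

\begin{proposition}\label{exact}
The conclusion of Theorem \ref{main}{\rm(2)} holds for all graded matricial $*$-algebras over $A$ if and only if
\begin{enumerate}[\upshape(i)]
\item $A$ has enough unitaries,
\item $A_0$ is $*$-pythagorean, and
\item $a+a^*\neq0$ for some $a\in A_0$.
\end{enumerate}
Under these conditions, the conclusion of Theorem \ref{main}{\rm(3)} holds as well.
\end{proposition}
\begin{proof}
Assume (i)--(iii). It suffices to prove Lemma \ref{GS}. Its proof goes through once we find a homogeneous $w\in pW$ with $\ip ww\neq0$. If $p\ne0$, some matrix entry $\ip{pb_k}{pb_l}$ of $p$ is nonzero. Rescaling $pb_l$, we get homogeneous $x,y\in pW$ of the same degree with $\ip xy=1$. If $\ip xx=\ip yy=0$, then $\ip{x+ya}{x+ya}=a+a^*$ for $a\in A_0$. So by (iii), one of $x$, $y$ and $x+ya$ serves as $w$.

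Conversely, assume the conclusion of (2). Proposition \ref{unitaries_needed} gives (i). Let $W$ have an orthonormal basis $b_1,\dots,b_d$ of degree zero, and let $w\in W_0$ satisfy $s=\ip ww\neq0$. The projection $p:x\mapsto ws^{-1}\ip wx$ has the same class as $e_{11}$. Applying (2) to $a\mapsto ap$ and $a\mapsto ae_{11}$, we get an isometry $u$ of $W$ with $ub_1=wc$ for some $c\in A_0$. Thus $c^*c\,s=1$, and the case $d=2$ gives (ii).

If (iii) fails, then $A_0$ has characteristic $2$ and trivial involution. Take $d=3$ and $w=b_1+b_2+b_3$, so that $s=1$. Then $z=ub_2$ is orthogonal to $w$, and its coordinates $z_k\in A_0$ satisfy
\[1=\ip zz=\sum_kz_k^2=\Big(\sum_kz_k\Big)^2=\ip wz^2=0,\]
a contradiction.
\end{proof}

For example, the classification holds over $\mathbb C$ with the identity involution and the trivial grading, although this field is not 2-proper. We do not claim that (ii) and (iii) are necessary for the classification itself.

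\end{document}
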